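\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\Spt}{\mathsf{Sp}}
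\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\title[TTG of the smooth site]{Tensor triangular geometry of the smooth site and the necessity of homotopy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aoki proposed determining the Balmer spectrum of Nisnevich sheaves of spectra on smooth schemes as the first step toward that of motivic spectra. We prove that this step has no algorithmic solution over any nonempty base. The affine and projective lines cut the spectrum into four constructible pieces. One is the motivic Balmer spectrum, and inclusion of supports is undecidable on each of the other three.

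We also prove that three conditions on a $\PP^1$-stable K\"unneth theory are equivalent: the affine line is contractible, it is dualizable, and inclusion of supports is decidable on the support of the reduced affine line. This gives a universal property of the stable motivic homotopy category in which homotopy invariance is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

The Balmer spectrum $\Spc(\cat T)$ of a tensor triangulated category $\cat T$ classifies its radical thick ideals \cite{Balmer}. Every object $K$ has a support $\supp(K)\subset\Spc(\cat T)$. The purpose of computing the spectrum is to be able to tell when one support is contained in another.

For the stable motivic homotopy category $\SH(X)$ this is a central open problem. There are constructions of points \cite{HO,DV} and complete answers for certain categories of Artin and Tate motives \cite{Gallauer,BG,SS}. One builds $\SH(X)$ from Nisnevich sheaves of spectra on smooth $X$-schemes by contracting $\Aff^1$ and inverting $\PP^1$. Accordingly, Aoki \cite[Section~1]{Aoki} proposed determining the Balmer spectrum of these sheaves first. He solved the analogous problem for the small Zariski site, where the answer is $X_{\mathrm{cons}}\times\Spc(\Spt^\omega)$.

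This paper shows that the problem for the smooth site is unsolvable, and that it remains so when only one of the two operations is performed. We need two definitions to say this precisely. Throughout, $X$ is a quasicompact quasiseparated scheme and $\Sm_X$ is the category of smooth $X$-schemes of finite presentation.

\begin{definition}
A \emph{K\"unneth theory} is a symmetric monoidal functor $Y\mapsto[Y]$ from $\Sm_X$ to a tt-$\infty$-category that sends $\emptyset$ to $0$ and Nisnevich squares to pushouts. We write $A$ and $P$ for the fibers of $[\Aff^1]\to\unit$ and $[\PP^1]\to\unit$. The theory is \emph{$\PP^1$-stable} if $P$ is invertible.
\end{definition}

The initial K\"unneth theory takes values in the $\infty$-category
\[
\cat S_X=\Shv_{\Spt}(\Sm_X)^\omega
\]
of compact Nisnevich sheaves of spectra.

\begin{definition}\label{d:word}
Let $\Gamma$ be a finite set of morphisms in a tt-$\infty$-category $\cat T$. A \emph{$\Gamma$-matrix} is a finite matrix with columns labeled by sources and rows labeled by targets of members of $\Gamma$, each entry being zero or a member of $\Gamma$ with the matching source and target. It is a finite datum and defines a morphism between direct sums.

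We say that the \emph{word problem is solvable} on a subset $S\subset\Spc(\cat T)$ if for every $\Gamma$ there is an algorithm that decides, for two $\Gamma$-matrices $f$ and $g$, whether
\[
S\cap\supp(\cofib f)\subset\supp(\cofib g).
\]
\end{definition}

For $S=\Spc(\cat T)$ this asks for the order relation of the Zariski lattice of \cite{Aoki}. The algorithm may depend on $\Gamma$ in any way, so solvability is a weak requirement.

\begin{example}
The word problem is solvable on $\Spc(\Spt^\omega)$. Indeed, the cofibers of $\Gamma$-matrices have cells in a bounded range of dimensions. On such spectra, all but finitely many Morava K-theories vanish exactly when the corresponding ordinary homology does, and what remains is linear algebra. Aoki's theorem then gives solvability for the small Zariski site, where a given $\Gamma$ is constant on the members of a finite constructible partition.
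\end{example}

The smooth site behaves differently.

\begin{maintheorem}\label{I}
Suppose that $X$ is nonempty. Consider the four constructible subsets into which $\supp(A)$ and $\supp(P)$ cut $\Spc(\cat S_X)$.
\begin{enumerate}
\item There is a canonical homeomorphism
\[
\Spc(\SH(X)^\omega)\simeq\supp(P)\setminus\supp(A).
\]
\item The word problem is unsolvable on each of the other three subsets, and on $\Spc(\cat S_X)$.
\end{enumerate}
\end{maintheorem}

Assertion (1) is formal; the content is in (2). The theorem applies, for instance, when $X$ is the spectrum of $\ZZ$, of $\mathbf C$, or of a finite field.

Our second theorem concerns all $\PP^1$-stable theories, not only the universal one.

\begin{maintheorem}\label{II}
For a $\PP^1$-stable K\"unneth theory, the following are equivalent:
\begin{enumerate}
\item The theory is $\Aff^1$-invariant; that is, $A\simeq0$.
\item The object $[\Aff^1]$ is dualizable.
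\item The word problem is solvable on $\supp(A)$.
\end{enumerate}
Whether or not these hold, $A^{\otimes2}\oplus A^{\otimes2}$ is a retract of $A^{\otimes2}$.
\end{maintheorem}

\begin{example}
Let $k$ be a field of characteristic zero. Then $\SH(k)^\omega$ is the initial $\PP^1$-stable K\"unneth theory with a rigid target (Corollary~\ref{c:univ}). Thus homotopy invariance is a consequence of finite-dimensionality.
\end{example}

\begin{example}
Let $\MS_X$ be the $\infty$-category of non-$\Aff^1$-invariant motivic spectra \cite{AHI1,AHI2}, with $X$ nonempty. Hodge cohomology shows that $A$ is nonzero there. Hence $[\Aff^1]$ is not dualizable, although all smooth projective schemes are \cite{AHI2}. The proof of Theorem~\ref{II} moreover shows that, for a suitable $\Gamma$, one cannot even decide whether the cofiber of a $\Gamma$-matrix is zero in $\MS_X$. The same is true in any symmetric monoidal realization that does not contract $\Aff^1$.
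\end{example}

We do not compute $\Spc(\SH(X)^\omega)$, and we do not know whether the word problem is solvable on it. Theorem~\ref{I} says that it is the only one of the four pieces for which this can be hoped.

The closest predecessor of the implication (2)$\Rightarrow$(1) in Theorem~\ref{II} is Campion's work \cite{Campion}. He derives the invertibility of representation spheres from their dualizability, and raises the motivic analogue with homotopy invariance imposed from the start. Annala, Hoyois and Iwasa observe that purity is equivalent to $\Aff^1$-invariance in $\MS_X$ \cite{AHI2}. The last sentence of Theorem~\ref{II} is related to Farrell's theorem that Nil groups are zero or infinitely generated \cite{Farrell}, and to Davis's description of the K-theory of Laurent polynomial rings \cite{Davis}.

Our undecidability results all come from objects that contain two copies of themselves. Such an object behaves like a stack of binary digits, so a tensor power of it can run a computer. Belk and Bleak used the same principle for the Brin--Thompson group $2V$ \cite{BB}. As in their work, the input from logic goes back to Hooper \cite{Hooper}.

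\subsection*{Outline}
Section~\ref{s:site} locates the motivic spectrum inside $\Spc(\cat S_X)$. Section~\ref{s:word} gives a general criterion for unsolvability. We prove Theorem~\ref{I} in Section~\ref{s:smooth} and Theorem~\ref{II} in Section~\ref{s:stable}; either section can be read without the other. Appendix~\ref{s:app} proves the form of Hooper's theorem used in Section~\ref{s:word}.

\section{The smooth site and motivic spectra}\label{s:site}

\subsection{Conventions}
A \emph{tt-$\infty$-category} is an idempotent complete stable $\infty$-category with a symmetric monoidal structure that is exact in each variable. It is small whenever we take its Balmer spectrum. Equalities of morphisms are meant in the homotopy category. We write $\langle J\rangle$ for the thick ideal generated by an object $J$, and $\supp(J)$ for the set of primes not containing $J$.

We use the following standard facts; see \cite[Section~2]{Robalo}, and \cite[Appendix~C]{Hoyois} for general bases.
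\begin{enumerate}
\item K\"unneth theories with values in $\cat T$ correspond to exact symmetric monoidal functors $\cat S_X\to\cat T$.
\item The theory with values in $\SH(X)^\omega$ is initial among $\PP^1$-stable theories with $A\simeq0$.
\item Let $\cat K$ be the $\infty$-category of compact motivic $S^1$-spectra. Then $\SH(X)^\omega$ is the colimit of $\cat K\to\cat K\to\cdots$, where each functor is $P\otimes-$.
\end{enumerate}
By Neeman's localization theorem \cite{Neeman}, $\cat K$ is the idempotent completion of $\cat S_X/\langle A\rangle$.

\subsection{The motivic piece}

\begin{proposition}\label{p:embed}
The map $\Spc(\SH(X)^\omega)\to\Spc(\cat S_X)$ is a homeomorphism onto $\supp(P)\setminus\supp(A)$.
\end{proposition}

\begin{proof}
By \cite[Proposition~3.11 and Corollary~3.14]{Balmer}, $\Spc(\cat K)$ is the complement of $\supp(A)$. Every object of $\SH(X)^\omega$ has the form $P^{\otimes-m}\otimes C$ with $C\in\cat K$, and has the same support as $C$. Hence $\Spc(\SH(X)^\omega)\to\Spc(\cat K)$ is a topological embedding. Its image lies in $\supp(P)$.

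Conversely, let $\mathfrak p$ be a prime of $\cat K$ not containing $P$. Let $\mathfrak q$ consist of the objects $P^{\otimes-m}\otimes C'$ with $C'\in\mathfrak p$. It is an ideal, and it is closed under cofibers because every morphism comes from a stage of the colimit. Suppose that $C\in\cat K$ becomes a retract of such an object. Then $P^{\otimes(l+m)}\otimes C$ is a retract of $P^{\otimes l}\otimes C'$ in $\cat K$ for some $l$, so $C\in\mathfrak p$. Thus $\mathfrak q$ is thick and its preimage is $\mathfrak p$, and it follows that $\mathfrak q$ is prime.
\end{proof}

\section{The word problem in tensor triangular geometry}\label{s:word}

This section makes no use of algebraic geometry.

\subsection{Properly infinite objects}

\begin{definition}
An object $B$ of an additive category is \emph{properly infinite} if $B\oplus B$ is a retract of $B$. Equivalently, $B$ has endomorphisms $x_0,x_1,y_0,y_1$ with
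\begin{equation}\label{e:cohn}
x_ay_b=\delta_{ab}\,\id_B.
\end{equation}
\end{definition}

We think of $y_a$ as pushing the letter $a$ on a stack and of $x_a$ as popping it.

\begin{definition}\label{d:machine}
An \emph{$r$-stack machine} has a finite set $Q$ of states and $r$ stacks holding binary words. Each state is of one of three kinds:
\begin{enumerate}
\item A \emph{push state} puts a specified letter on top of a specified stack and moves to a specified state.
\item A \emph{pop state} removes the top letter of a specified stack and moves to a state that depends on this letter.
\item A \emph{dead state} has no successor.
\end{enumerate}
The machine is \emph{mortal} if the lengths of its runs, started in any state with any infinite words on the stacks, are bounded. It is \emph{cyclic} if there are a state $q$ and finite words $w_1,\dots,w_r$ with the following property: started in $q$ with these words, the machine never pops from an empty stack, and it comes back to $q$, holding the same words at its first return.
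\end{definition}

Let $B$ be a properly infinite object of a tensor triangulated category, and put $E=B^{\otimes r}$. Let $x_{i,a}$ and $y_{i,a}$ denote $x_a$ and $y_a$ acting on the $i$th factor of $E$.

We view a machine as a directed graph on $Q$. A push state has one outgoing arrow, labeled by the appropriate $y_{i,a}$. A pop state has two, labeled by $x_{i,0}$ and $x_{i,1}$. Let $N\colon E^{\oplus Q}\to E^{\oplus Q}$ be the morphism whose component from $q$ to $q'$ is the sum of the labels of the arrows $q\to q'$.

\begin{lemma}\label{l:operator}
If the machine is mortal, then $1-N$ is invertible. If it is cyclic, then $E$ is a retract of the fiber of $1-N$.
\end{lemma}

\begin{proof}
For a word $w=a_1\cdots a_m$ with $a_1$ on top, put $y_w=y_{a_1}\cdots y_{a_m}$ and $x_w=x_{a_m}\cdots x_{a_1}$. The entries of $N^L$ are sums of products of labels along paths of length $L$. By \eqref{e:cohn}, such a product reduces either to zero or to $\bigotimes_iy_{w'_i}x_{w_i}$. In the latter case the path is followed by any run from its initial state whose stacks begin with $w_1,\dots,w_r$. So $N$ is nilpotent for a mortal machine.

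Suppose that the machine is cyclic, with first return at time $L$. Let $c\colon E\to E^{\oplus Q}$ be $\bigotimes_iy_{w_i}$ placed in the summand $q$. By \eqref{e:cohn}, $N^jc$ describes the configuration at time $j$ in the same way. Hence $N^Lc=c$, and $c'=\sum_{j<L}N^jc$ lifts to the fiber of $1-N$. The $q$th component of $c'$ is $\bigotimes_iy_{w_i}$, which has the retraction $\bigotimes_ix_{w_i}$.
\end{proof}

\subsection{The criterion}
A \emph{counter machine} is a finite program with two counters, initially zero. It can increment a counter, or test it for zero and decrement it if it is nonzero. It has two final states, called output $0$ and output $1$. The following classical fact combines Minsky's universality theorem \cite[Chapter~14]{Minsky} with Kleene's inseparable sets \cite[Section~7.7]{Rogers}:
\begin{itemize}
\item[$(*)$] No computable set of counter machines contains all those that output $0$ and none of those that output $1$.
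\end{itemize}

\begin{theorem}\label{t:crit}
Let $B$ and $J$ be objects of a tt-$\infty$-category $\cat T$ such that $B$ is properly infinite in $\cat T/\langle J\rangle$. Then there are a finite set $\Gamma$ and an algorithm that assigns to each counter machine $M$ a $\Gamma$-matrix whose cofiber $K_M$ has the following properties:
\begin{enumerate}
\item If $M$ outputs $0$, then $K_M\in\langle J\rangle$.
\item If $M$ outputs $1$, then $\supp(K_M)\supset\supp(B)\setminus\supp(J)$.
\end{enumerate}
Consequently, the word problem is unsolvable on every subset $S$ that meets $\supp(B)\setminus\supp(J)$.
\end{theorem}

\begin{proof}
Take $r=6$. Write each of the $24$ endomorphisms $z=x_{i,a},y_{i,a}$ of $E$ in $\cat T/\langle J\rangle$ as a fraction $f_z\sigma_z^{-1}$, with $f_z,\sigma_z\colon E_z\to E$ in $\cat T$. Let $\Gamma$ consist of $\pm\id_E$, the morphisms $-f_z$ and $\sigma_z$, and $0\to J$.

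Theorem~\ref{t:hooper} computes from $M$ a $6$-stack machine that is mortal if $M$ outputs $0$ and cyclic if $M$ outputs $1$. Let $\alpha$ run over its arrows, with labels $z(\alpha)$. Consider the $\Gamma$-matrix
\[
\begin{pmatrix}1&-f\\-d&\sigma\end{pmatrix}\colon
E^{\oplus Q}\oplus\bigoplus_\alpha E_{z(\alpha)}\longrightarrow E^{\oplus Q}\oplus\bigoplus_\alpha E.
\]
Here $\sigma=\bigoplus_\alpha\sigma_{z(\alpha)}$. For each $\alpha\colon q\to q'$, the matrix $d$ has the entry $\id_E$ from $q$ to $\alpha$, and $f$ has the entry $f_{z(\alpha)}$ from $\alpha$ to $q'$; their other entries are zero.

In $\cat T/\langle J\rangle$ the block $\sigma$ is invertible and $f\sigma^{-1}d=N$. Row and column operations therefore identify $K_M$ with $\cofib(1-N)$ there. Now (1) and (2) follow from Lemma~\ref{l:operator}, since $\supp(E)=\supp(B)$.

The inclusion $S\cap\supp(K_M)\subset\supp(J)$ holds in case (1) and fails in case (2). By $(*)$ it is undecidable.
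\end{proof}

\section{Tensor triangular geometry of the smooth site}\label{s:smooth}

To prove Theorem~\ref{I}, we find in each of the three pieces a prime to which Theorem~\ref{t:crit} applies.

\subsection{Three primes}\label{ss:primes}
Fix a geometric point $\Spec k\to X$, and let $p\geq0$ be the characteristic of $k$. We consider three contravariant functors on $\Sm_X$ with values in commutative algebras in the derived $\infty$-category $D$ of a field. Each takes products to tensor products and satisfies Nisnevich excision. So each is a K\"unneth theory with values in $D^{\op}$, and its kernel is a prime of $\cat S_X$.

\begin{example}\label{x:coh}
Coherent cohomology $Y\mapsto\mathrm R\Gamma(Y_k,\cat O)$ kills $P$ but not $A$.
\end{example}

\begin{example}\label{x:hodge}
Hodge cohomology $Y\mapsto\bigoplus_i\mathrm R\Gamma(Y_k,\Omega^i)[-i]$ kills neither $P$ nor $A$.
\end{example}

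\begin{example}\label{x:alb}
Choose an elliptic curve $C$ over some $\ZZ[1/n]$, with $n$ invertible in $k$, such that $\End(C_k)=\ZZ$ if $p=0$ and $C_k$ is ordinary if $p>0$. For a connected smooth $k$-scheme $Z$, let $\Alb(Z)$ be its Albanese abelian variety and put
\[
\Lambda(Z)=\begin{cases}\Hom(\Alb(Z),C_k)&\text{if }p=0,\\ H^1_{\text{\'et}}(\Alb(Z),\ZZ_p)&\text{if }p>0.\end{cases}
\]
Thus $\Lambda(C_k)$ is $\ZZ$ or $\ZZ_p$. Consider the product of group algebras
\[
Y\mapsto\prod_Z\QQ[\Lambda(Z)],
\]
where $Z$ runs over the connected components of $Y_k$.

The functor $\Alb$ preserves products and inverts dense open immersions of smooth schemes \cite[Chapter~II]{Lang}. The first property gives the K\"unneth formula. For excision, consider a Nisnevich square given by an open $U\subset Z$ and an \'etale $V\to Z$, with $Z$ connected. If $U$ is empty, then $V\to Z$ is an isomorphism. Otherwise $U\to Z$ and $U\times_ZV\to V$ are dense open immersions. In both cases two parallel sides of the square become isomorphisms.

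This theory kills both $A$ and $P$.
\end{example}

\subsection{Division with remainder}
Let $H$ be a smooth commutative group scheme of finite presentation over a quasicompact open subscheme of $X$, and let $\ell$ be a prime number. For $j\in\ZZ$, define an endomorphism of $H^2=H\times_XH$ by $\phi_j(t,w)=(t+jw,\ell w)$. The square
\[
\xymatrix{
H^2\ar[r]^{\ell\times\id}\ar[d]_{\phi_j}&H^2\ar[d]^{\phi_{j\ell}}\\
H^2\ar[r]^{\ell\times\id}&H^2
}
\]
commutes. It induces an endomorphism $\beta_j$ of the object
\[
B_H=\cofib\bigl(\ell\times\id\colon[H^2]\to[H^2]\bigr)\in\cat S_X.
\]
Let $J_H$ be the cofiber of $(\beta_0,\dots,\beta_{\ell-1})\colon B_H\to B_H^{\oplus\ell}$. By construction, $B_H$ is properly infinite in $\cat S_X/\langle J_H\rangle$.

\begin{lemma}\label{l:division}
For each of the three primes of Subsection~\ref{ss:primes}, there are $H$ and $\ell$ such that the prime contains $J_H$ but not $B_H$.
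\end{lemma}

\begin{proof}
In Examples~\ref{x:coh} and~\ref{x:hodge}, take $H=\Gm$, any $\ell\neq p$, and $\Lambda=\ZZ$. In Example~\ref{x:alb}, let $H$ be the pullback of $C$ to $X[1/n]$ and put $\Lambda=\Lambda(C_k)$; take $\ell=2$ if $p=0$ and $\ell=p$ otherwise. In all cases $\Lambda$ is torsion free and $\Lambda/\ell\Lambda$ has order $\ell$.

The cohomology of $H^2$ has the form
\[
\bigoplus_{(a,b)\in\Lambda^2}W.
\]
Here $W$ is the exterior algebra of invariant differential forms in Example~\ref{x:hodge}, and the coefficient field in the other two cases. Both $\ell\times\id$ and $\phi_j$ act invertibly on $W$, since their matrices have determinant $\ell$. On the indices they act by
\[
(a,b)\mapsto(\ell a,b)\qquad\text{and}\qquad(a,b)\mapsto(a,ja+\ell b),
\]
respectively.

So $(\ell\times\id)^*$ is injective. Up to a shift, the cohomology of $B_H$ is its cokernel, namely the sum of the terms with $a\notin\ell\Lambda$. This is nonzero. For every such $a$, the map
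\[
\{0,\dots,\ell-1\}\times\Lambda\to\Lambda,\qquad(j,b)\mapsto ja+\ell b
\]
is a bijection. Hence $(\beta_0,\dots,\beta_{\ell-1})$ induces an isomorphism on cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{I}]
Assertion (1) is Proposition~\ref{p:embed}. Each of the three remaining pieces contains one of the primes of Subsection~\ref{ss:primes}. By Lemma~\ref{l:division}, it meets $\supp(B_H)\setminus\supp(J_H)$ for some $H$ and $\ell$, and so does the whole space. Theorem~\ref{t:crit} gives (2).
\end{proof}

\section{The affine line in $\PP^1$-stable theories}\label{s:stable}

In this section we fix a $\PP^1$-stable K\"unneth theory. The only instance of excision that we use is the standard cover of $\PP^1$.

Let $G$ be the fiber of $[\Gm]\to\unit$. The objects $A$, $G$ and $P$ are direct summands of $[\Aff^1]$, $[\Gm]$ and $[\PP^1]$. We project $[\Aff^1]$ onto $A$ along the point $[0]\colon\unit\to[\Aff^1]$. Put $\xi=[1]-[0]\colon\unit\to A$.

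\begin{lemma}\label{l:xi}
The morphism $\xi\otimes\id_A\colon A\to A\otimes A$ has a retraction. In particular, $\supp(A)$ is empty only if $A\simeq0$.
\end{lemma}

\begin{proof}
Multiplication by $1$ on $\Aff^1$ is the identity, and multiplication by $0$ kills $A$. So the multiplication of $\Aff^1$ induces a retraction. It follows that $A$ is a retract of each of its positive tensor powers. An object with empty support is tensor nilpotent \cite[Corollary~2.4]{Balmer}.
\end{proof}

\subsection{The Bass splitting}
The cover of $\PP^1$ gives a cofiber sequence
\begin{equation}\label{e:cover}
G\xrightarrow{(\iota_+,\iota_-)}A\oplus A\xrightarrow{(a_+,-a_-)}P,
\end{equation}
where $\iota_\pm$ is induced by $w\mapsto w^{\pm1}$ and $a_\pm$ by the two charts. The next statement is Bass's fundamental theorem. Under the further hypothesis of blowup excision it is proved in \cite{AHI1}.

\begin{proposition}\label{p:bass}
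There is a morphism $s\colon A\to G$ with $\iota_+s=\id$ and $\iota_-s=0$.
\end{proposition}

\begin{proof}
The inversion of $\PP^1$ acts on the invertible object $P$ by a unit $\lambda\in\End(\unit)$, so $a_-=\lambda a_+$. By \eqref{e:cover}, the morphism $(\id,\lambda^{-1})\colon A\to A\oplus A$ lifts to $G$. Thus $\iota_+$ has a section, and so does $[\Gm]\to[\Aff^1]$.

For $Y\in\Sm_X$, the diagonal makes $H^0(Y)=\Hom([Y],\unit)$ a commutative ring. We have just shown that $H^0(\Aff^1)\to H^0(\Gm)$ is injective. An element $g\in\mathrm{PGL}_2(Y)$ induces a morphism $[Y]\otimes P\to P$, which equals $\chi(g)\otimes\id_P$ for a unique $\chi(g)\in H^0(Y)$. The function $\chi$ is multiplicative, hence invariant under conjugation, and it is natural in $Y$.

Let $t_x\in\mathrm{PGL}_2(\Aff^1)$ be the translation by the coordinate $x$. Over $\Gm$ it is conjugate to $t_1$. By injectivity, $\chi(t_x)$ is the constant $\chi(t_1)$. Evaluating at $x=0$, we get $\chi(t_x)=1$.

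Now apply $t_x$ to $[0]-[\infty]\colon\unit\to P$. As $\infty$ is fixed, we find that the chart $[\Aff^1]\to[\PP^1]$ equals the constant map with value $0$. Hence $a_+=0$ and $a_-=0$, so $(\iota_+,\iota_-)$ has a section.
\end{proof}

\subsection{A paradoxical decomposition of the plane}

\begin{proposition}\label{p:paradox}
The object $B=A\otimes A$ is properly infinite.
\end{proposition}

\begin{proof}
Let $j\colon B\to[\Aff^2]$ and $\pi\colon[\Aff^2]\to B$ be the inclusion and the projection. Consider the morphisms of schemes
\[
u(x,y)=(xy,y),\qquad v(x,y)=(x,xy),\qquad\psi(z,w)=(z/w,w),
\]
where $\psi$ goes from $\Aff^1\times\Gm$ to $\Aff^2$. The morphism $\pi$ vanishes on both coordinate axes, and $1-j\pi$ is a linear combination of maps factoring through an axis. Since $u$ and $v$ carry each axis into an axis, we have $\pi uj\pi=\pi u$ and $\pi vj\pi=\pi v$.

Let $s'\colon B\to[\Aff^1\times\Gm]$ be induced by $\id_A\otimes s$, and put
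\[
x_0=\pi uj,\qquad x_1=\pi vj,\qquad y_0=\pi\psi s'.
\]
We have $u\psi(z,w)=(z,w)$. As $\iota_+s=\id$, this gives $x_0y_0=\pi u\psi s'=\id$. Next, $v\psi(z,w)=(zw^{-1},z)$ factors through the map $(z,w)\mapsto(z,w^{-1})$ to $\Aff^2$. As $\iota_-s=0$, this gives $x_1y_0=0$.

The symmetry $\tau$ of $B$ satisfies $\tau x_0\tau=x_1$. So $y_1=\tau y_0\tau$ satisfies $x_1y_1=\id$ and $x_0y_1=0$.
\end{proof}

\subsection{Traces of translations}

\begin{proposition}\label{p:dual}
If $[\Aff^1]$ is dualizable, then $A\simeq0$.
\end{proposition}

We use partial traces; see \cite{JSV,PS} for their formal properties. A morphism $(f,g)\colon Y\times\Aff^1\to Z\times\Aff^1$ has a trace over $[\Aff^1]$, which we write as
\[
\Tr_y\bigl(f(q,y)\mid g(q,y)\bigr)\colon[Y]\to[Z],
\]
with $q$ a variable point of $Y$. This is a form of the fixed point transfer of Dold and Puppe \cite{DP}. It is natural in $Y$ and $Z$. The cyclicity of traces gives two rules.
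\begin{itemize}
\item[(a)] For $h\colon Y\times\Aff^2\to Z$, we have
\[
\Tr_y\bigl(h(q,y,g(q,y))\mid g(q,y)\bigr)=\Tr_y\bigl(h(q,y,y)\mid g(q,y)\bigr).
\]
To see this, compose $(q,y)\mapsto(q,y\mid g(q,y))$ with the diagonal $y\mapsto(y\mid y)$ in the two possible orders, take traces, and apply $h$.
\item[(b)] The trace is unchanged when $(f,g)$ is conjugated by an automorphism $\alpha$ of $Y\times\Aff^1$ over $Y$. To see this, apply cyclicity to $(f,g)\circ\alpha$ and the $\Aff^1$-component of $\alpha^{-1}$, using independent parameters in $Y$. Then restrict along the diagonal of $Y$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{p:dual}]
With $x\in\Aff^1$ as the parameter, put
\[
\kappa=\Tr_y(y\mid y-x)\colon[\Aff^1]\to[\Aff^1],\qquad\kappa_1=\kappa\circ[1].
\]
We show that $\kappa\otimes\id_A=0$ and $\tr(\kappa)=1$. Taking the trace over the first factor then gives $\id_A=0$.

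Rule (a), with $g=y-1$ and $h(y,y')=(y,y-y')$, gives
\[
\Tr_y\bigl((y,1)\mid y-1\bigr)=\Tr_y\bigl((y,0)\mid y-1\bigr).
\]
This says that $\kappa_1\otimes\xi=0$. By Lemma~\ref{l:xi}, we get $\kappa_1\otimes\id_A=0$.

Over $\Gm$ we may substitute $y=xz$ by rule (b). The restriction of $\kappa$ to $[\Gm]$ is therefore $\Tr_z(xz\mid z-1)$. This is $\id\otimes\kappa_1$ followed by multiplication, so it vanishes after tensoring with $A$. As $[\Gm]\to[\Aff^1]$ has a section by Proposition~\ref{p:bass}, we obtain $\kappa\otimes\id_A=0$.

Finally, $\tr(\kappa)$ is the trace of $(x,y)\mapsto(y,y-x)$ on $[\Aff^2]$. We factor this map as
\[
(x,y)\mapsto(x,y,y)\mapsto(y,x,y)\mapsto(y,y-x)
\]
and take the trace over the first factor first. The outer two maps do not involve that factor. The middle one is a symmetry, whose partial trace is the identity. We are left with the map $y\mapsto y-y=0$, which is the composite $[\Aff^1]\to\unit\xrightarrow{[0]}[\Aff^1]$. By cyclicity its trace is $1$.
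\end{proof}

\begin{remark}
For a finite-dimensional Hopf algebra, $\kappa$ is the projection onto the integrals that underlies the theorem of Larson and Sweedler \cite{LS}.
\end{remark}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{II}]
The last sentence is Proposition~\ref{p:paradox}. Condition (1) clearly implies (2) and (3). Proposition~\ref{p:dual} shows that (2) implies (1). Suppose that (1) fails. Then $\supp(A)=\supp(A\otimes A)$ is nonempty by Lemma~\ref{l:xi}. Theorem~\ref{t:crit}, with $B=A\otimes A$ and $J=0$, shows that (3) fails.
\end{proof}

\begin{corollary}\label{c:univ}
The theory $\Sm_X\to\SH(X)^\omega$ is initial among $\PP^1$-stable K\"unneth theories in which $[\Aff^1]$ is dualizable. If $X$ is the spectrum of a field of characteristic zero, it is also initial among those whose target is rigid.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{II} and the universal property recalled in Section~\ref{s:site}. For the second, we use in addition that $\SH(k)^\omega$ is rigid in characteristic zero \cite{Riou}.
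\end{proof}

\begin{remark}
One cannot drop $\PP^1$-stability from Theorem~\ref{II}. Over a finite field $k$, the K\"unneth theory $Y\mapsto\QQ[Y(k)]$, with values in perfect complexes over $\QQ$, satisfies (2) and (3) but not (1).
\end{remark}

\begin{question}
Is the word problem solvable on $\Spc(\SH(k)^\omega)$ when $k$ is finitely generated or algebraically closed? By Theorem~\ref{t:crit}, a positive answer would rule out properly infinite objects with nonempty support in all quotients by a principal ideal.
\end{question}

\appendix

\section{Mortality of stack machines}\label{s:app}

Hooper proved that mortality of Turing machines is undecidable \cite{Hooper}. We need to separate mortal machines from cyclic ones, so we give a full proof of the following variant. The recursion is modeled on those in \cite{Hooper,KO,COT}.

\begin{theorem}\label{t:hooper}
There is an algorithm that turns a counter machine $M$ into a $6$-stack machine which is mortal if $M$ outputs $0$ and cyclic if $M$ outputs $1$.
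\end{theorem}

The difficulty is that a run may start anywhere, with arbitrary data on the stacks. The machine below starts longer and longer simulations of $M$ from scratch, whatever these data are.

\subsection{The machine}
We allow any finite alphabet, coding its letters by binary blocks of a fixed length. We also allow registers with finitely many values, which are part of the state. To \emph{die} is to enter a dead state; the machine does so whenever a command cannot be carried out.

The stacks are called $C_1,C_2,H,D_0,D_1,R$. The alphabet contains a token $\bullet$ and a separator $\#$. The \emph{height} of a stack is the number of consecutive tokens on its top, possibly infinite. A register $\rho$ holds a state of $M$. A register $i$ holds $0$ or $1$, and we put $i'=1-i$. We use four commands, each of which takes a bounded number of moves.
\begin{itemize}
\item \textsc{Open} pushes $\rho$ on $H$, pushes $\#$ on $C_1$ and $C_2$, and sets $\rho$ to the initial state of $M$.
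\item \textsc{Step} dies if $\rho$ is output $0$. Otherwise it executes one instruction of $M$, with the heights of $C_1$ and $C_2$ as counters; output $1$ counts as an instruction that does nothing. It records on $H$ the old value of $\rho$ and the change made to the counters.
\item \textsc{Undo} pops such a record from $H$ and reverses the step.
\item \textsc{Close} pops $\#$ from $C_1$ and $C_2$, and pops $\rho$ from $H$.
\end{itemize}

The procedure \textsc{Sweep} is as follows:
\begin{enumerate}
\item Push $\#$ on $D_{i'}$; \textsc{Open}.
\item While $D_i$ has positive height: \textsc{Call}; move a token from $D_i$ to $D_{i'}$; \textsc{Step}.
\item While $D_{i'}$ has positive height: \textsc{Undo}; move a token from $D_{i'}$ to $D_i$; \textsc{Call}.
\item \textsc{Close}; pop $\#$ from $D_{i'}$; \textsc{Return}.
\end{enumerate}
Here \textsc{Call} pushes its own address on $R$, replaces $i$ by $i'$, and goes to line (1) of \textsc{Sweep}. Its \emph{argument} is the height of $D_{i'}$ before this replacement. The command \textsc{Return} pops an address from $R$ and replaces $i$ by $i'$. It then dies unless $D_i$ has positive height, and otherwise resumes just after the \textsc{Call} with that address.

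The procedure \textsc{Main} is a second copy of these four lines with two changes. Between lines (2) and (3), it dies unless $\rho$ is output $1$. In place of \textsc{Return}, it sets $i=0$ and goes to its own line (1). Its \textsc{Call}s go to \textsc{Sweep}. Our machine consists of these two procedures.

\subsection{Its runs}
Let $h\in\{1,2,\dots,\infty\}$ be the least number such that \textsc{Open} followed by $h$ \textsc{Step}s dies. It does not depend on the previous contents of the stacks, and it is finite exactly when $M$ outputs $0$.

\begin{lemma}\label{l:sweep}
Suppose that \textsc{Sweep} is entered at line (1) with $D_i$ of height $n$.
\begin{enumerate}
\item If $n<h$, it reaches its \textsc{Return} with all stacks and registers restored. Of the letters initially present, it reads only the top $n+1$ of $D_i$.
\item If $h$ is finite and $n\geq h$, it dies.
\end{enumerate}
\end{lemma}

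\begin{proof}
We prove (1) by induction on $n$. The \textsc{Call}s have arguments $0,\dots,n-1$ in the first loop and $n-1,\dots,0$ in the second. By induction they change nothing and read nothing below the separator pushed in line (1). The test in their \textsc{Return}s is passed, because $D_i$ has positive height at each \textsc{Call}. What remains is \textsc{Open}, $n$ \textsc{Step}s, $n$ \textsc{Undo}s and \textsc{Close}, while $n$ tokens go to $D_{i'}$ and come back.

In case (2), the first $h$ \textsc{Call}s change nothing by (1), and the $h$th \textsc{Step} dies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hooper}]
Suppose that $M$ reaches output $1$ after $n$ steps, so that $h=\infty$. Start at line (1) of \textsc{Main} with $i=0$, the word $\bullet^n\#$ on $D_0$, and the other stacks empty. The test between the loops is passed. As in Lemma~\ref{l:sweep}, the machine comes back to the same configuration without popping from an empty stack. So it is cyclic.

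Suppose that $M$ outputs $0$, so that $h$ is finite. The configurations that admit a run of length $L$ form a decreasing sequence of closed subsets of a compact space. It therefore suffices to exclude an infinite run. Assume that there is one. After discarding finitely many moves, we may suppose that it starts between two commands.

The run never enters \textsc{Main} at line (1), since it would then die either as in Lemma~\ref{l:sweep}(2) or at the test between the loops. By the same lemma, every \textsc{Call} that it executes has argument less than $h$ and comes back with everything restored. We regard each such completed \textsc{Call} as a single move. The remaining \textsc{Return}s divide the run into \emph{stages}, each of which executes a final part of one of the two procedures.

Every stage is finite. Indeed, the arguments of successive \textsc{Call}s increase in the first loop and decrease in the second, and they are all less than $h$. So there are infinitely many stages, and all of them belong to \textsc{Sweep}.

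Let $n_j$ be the height of $D_i$ at the end of the $j$th stage. At the beginning of the next stage, $D_{i'}$ has height $n_j$ and $D_i$ has positive height. The loops preserve the sum of these two heights, and the second loop ends with $D_{i'}$ of height zero. Hence $n_{j+1}\geq n_j+1$. On the other hand, that stage reaches the second loop with $D_{i'}$ of height at least $n_j$. If $n_j>0$, it then executes a \textsc{Call} with argument at least $n_j-1$. Thus $n_j\leq h$ for all $j$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHI1} T.~Annala, M.~Hoyois, R.~Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic K-theory}, J. Amer. Math. Soc. \textbf{38} (2025), 243--289.
\bibitem{AHI2} T.~Annala, M.~Hoyois, R.~Iwasa, \emph{Atiyah duality for motivic spectra}, arXiv:2403.01561.
\bibitem{Aoki} K.~Aoki, \emph{Tensor triangular geometry of filtered objects and sheaves}, arXiv:2001.00319.
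\bibitem{Balmer} P.~Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. \textbf{588} (2005), 149--168.
\bibitem{BG} P.~Balmer, M.~Gallauer, \emph{The spectrum of Artin motives}, arXiv:2401.02722.
\bibitem{BB} J.~Belk, C.~Bleak, \emph{Some undecidability results for asynchronous transducers and the Brin--Thompson group $2V$}, Trans. Amer. Math. Soc. \textbf{369} (2017), 3157--3172.
\bibitem{Campion} T.~Campion, \emph{Free duals and a new universal property for stable equivariant homotopy theory}, arXiv:2302.04207.
\bibitem{COT} J.~Cassaigne, N.~Ollinger, R.~Torres-Avil\'es, \emph{A small minimal aperiodic reversible Turing machine}, J. Comput. System Sci. \textbf{84} (2017), 288--301.
\bibitem{Davis} J.~F.~Davis, \emph{Some remarks on Nil groups in algebraic K-theory}, arXiv:0803.1641.
\bibitem{DP} A.~Dold, D.~Puppe, \emph{Duality, trace, and transfer}, Proceedings of the International Conference on Geometric Topology (Warsaw, 1978), PWN, 1980, 81--102.
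\bibitem{DV} P.~Du, A.~Vishik, \emph{On the Balmer spectrum of the Morel--Voevodsky category}, Duke Math. J. \textbf{174} (2025).
\bibitem{Farrell} F.~T.~Farrell, \emph{The nonfiniteness of Nil}, Proc. Amer. Math. Soc. \textbf{65} (1977), 215--216.
\bibitem{Gallauer} M.~Gallauer, \emph{tt-geometry of Tate motives over algebraically closed fields}, arXiv:1708.00834.
\bibitem{HO} J.~Heller, K.~Ormsby, \emph{Primes and fields in stable motivic homotopy theory}, Geom. Topol. \textbf{22} (2018), 2187--2218.
\bibitem{Hooper} P.~K.~Hooper, \emph{The undecidability of the Turing machine immortality problem}, J. Symbolic Logic \textbf{31} (1966), 219--234.
\bibitem{Hoyois} M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. \textbf{14} (2014), 3603--3658.
\bibitem{JSV} A.~Joyal, R.~Street, D.~Verity, \emph{Traced monoidal categories}, Math. Proc. Cambridge Philos. Soc. \textbf{119} (1996), 447--468.
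\bibitem{KO} J.~Kari, N.~Ollinger, \emph{Periodicity and immortality in reversible computing}, MFCS 2008, Lecture Notes in Comput. Sci. 5162, Springer, 419--430.
\bibitem{Lang} S.~Lang, \emph{Abelian varieties}, Interscience, 1959.
\bibitem{LS} R.~G.~Larson, M.~E.~Sweedler, \emph{An associative orthogonal bilinear form for Hopf algebras}, Amer. J. Math. \textbf{91} (1969), 75--94.
\bibitem{Minsky} M.~Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, 1967.
\bibitem{Neeman} A.~Neeman, \emph{The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992), 547--566.
\bibitem{PS} K.~Ponto, M.~Shulman, \emph{Traces in symmetric monoidal categories}, arXiv:1107.6032.
\bibitem{Riou} J.~Riou, \emph{Dualit\'e de Spanier--Whitehead en g\'eom\'etrie alg\'ebrique}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 431--436.
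\bibitem{Robalo} M.~Robalo, \emph{K-theory and the bridge from motives to noncommutative motives}, Adv. Math. \textbf{269} (2015), 399--550.
\bibitem{Rogers} H.~Rogers, \emph{Theory of recursive functions and effective computability}, McGraw-Hill, 1967.
\bibitem{SS} J.~P.~Schemeil, F.~Sparks, \emph{Tate and Artin--Tate motivic tensor-triangular geometry}, arXiv:2610.40806.
\end{thebibliography}

\end{document}
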